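\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\cp}{\,\square\,}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A characterization of well-covered direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is called well-covered when all of its maximal independent sets are equally large.
We determine all pairs of graphs whose direct product is well-covered, settling a problem
that goes back to Topp and Volkmann~\cite{tv1992}. The criterion is a counting condition on
each factor separately, and it can be tested in cubic time. We also describe the structure
of the factors, extending Favaron's theorem on very well-covered graphs.
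\end{abstract}

{\small {\bf Keywords:} maximal independent set, well-covered, very well-covered, direct product} \\
\indent {\small {\bf AMS subject classification: 05C69, 05C76, 05C75}}

\section{Introduction}

Plummer~\cite{mdp1970} called a graph {\it well-covered} if each of its maximal independent
sets is a maximum one. Recognizing these graphs is coNP-complete~\cite{cs1993,ss1992}, and
much of the literature therefore looks for natural families in which they can be described
completely; see the surveys~\cite{h1999,mdp1993}. A model result is Favaron's
description~\cite{f1982} of the {\it very well-covered} graphs. These are the well-covered
graphs without isolated vertices whose independence number is half their order.

The study of well-covered products began in 1992 with Topp and Volkmann~\cite{tv1992}, who
settled the lexicographic product and left the Cartesian and direct products open. Hartnell
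and Rall~\cite{hr2013} later showed that a well-covered Cartesian product has a well-covered
factor, and with Wash~\cite{hrw2018} they classified the case in which both factors have
girth at least five. Our subject is the direct product $G\times H$. For graphs without
isolated vertices, Topp and Volkmann proved that if $G\times H$ is well-covered, then $G$
and $H$ are well-covered and have the same independence ratio. They showed that the converse
holds when this ratio is $1/2$. It fails in general, for instance when $G=H=C_5$.

Kuenzel and Rall~\cite{kr2019} took up the case of ratio less than $1/2$. For nontrivial
connected factors they proved that both contain a triangle, and that a factor is complete
unless deleting the closed neighborhood of some independent set leaves an isolated vertex.
They also gave infinite families of examples. The general question remained open, and they
singled out the case of a complete factor as a problem.

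\begin{ques} {\rm (\cite{tv1992,kr2019})} \label{ques:1}
For which graphs $G$ and $H$ is $G\times H$ well-covered? In particular, for which graphs
$G$ is $G\times K_n$ well-covered?
\end{ques}

An isolated vertex of a factor contributes only isolated vertices to the product, so we may
assume that there are none. Let $r>1$. We call a graph $G$ without isolated vertices
{\it $r$-proportional} if
\begin{equation}\label{eq:def}
|N(u)\cap N(v)|=(r-1)\,\bigl|\{x\in V(G): N(x)\subseteq N(u)\cap N(v)\}\bigr|
\end{equation}
for all nonadjacent vertices $u$ and $v$, including $u=v$. The following theorem gives a
complete answer to Question~\ref{ques:1}.

\begin{thm} \label{thm:main}
Let $G$ and $H$ be graphs without isolated vertices. Then $G\times H$ is well-covered if and
only if there is an integer $r\ge 2$ such that $G$ and $H$ are both $r$-proportional. In
this case $\alpha(G\times H)=|V(G)|\,|V(H)|/r$.
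\end{thm}

Thus the factors interact only through one integer, and $G\times K_n$ is well-covered
exactly when $G$ is $n$-proportional. The $2$-proportional graphs are the very well-covered
graphs. The criterion can be tested in polynomial time, whereas the corresponding problem is
coNP-complete for each of the other three standard products.

Two earlier ideas enter the proof. Necessity starts from a count that Kuenzel and
Rall~\cite{kr2019} made for graphs in which no vertex can be isolated. Sufficiency uses a
partition of an independent set of $G\times H$ that is due to Zhu~\cite{z2011}. Zhu and
T\'oth~\cite{t2011} used it to bound independent sets from above. We show that, for the
factors in Theorem~\ref{thm:main}, every maximal independent set attains the bound.

Section~\ref{sec:defs} fixes the terminology and gives several equivalent forms
of~(\ref{eq:def}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In
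Section~\ref{sec:structure} we describe the $r$-proportional graphs. Section~\ref{sec:cons}
treats recognition, products of more than two graphs, and Cohen--Macaulay products.

\section{Definitions} \label{sec:defs}

All graphs are finite, simple and nonempty. We write $u\sim v$ when $u$ and $v$ are
adjacent, and we regard every vertex as nonadjacent to itself. For a set $S$ of vertices,
$N(S)$ is the set of vertices with a neighbor in $S$, and $N[S]=S\cup N(S)$. The
independence number of $G$ is $\alpha(G)$, and its {\it independence ratio} is
$\alpha(G)/|V(G)|$. The {\it direct product} $G\times H$ has vertex set $V(G)\times V(H)$,
with $(x,y)\sim(x',y')$ if and only if $x\sim x'$ and $y\sim y'$. Thus the neighborhood of
$(x,y)$ is $N(x)\times N(y)$.

Write $x\preceq u$ if $N(x)\subseteq N(u)$, and put $D(u)=\{x: x\preceq u\}$. The right side
of~(\ref{eq:def}) is then $(r-1)|D(u)\cap D(v)|$. If $x\preceq u$, then $x$ and $u$ are
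nonadjacent. A set $I$ is a {\it down-set} if $D(u)\subseteq I$ for all $u\in I$.

For an independent set $I$, let $I^*=\{x: N(x)\subseteq N(I)\}$. Then $I\subseteq I^*$ and
$N(I^*)=N(I)$. The set $I^*$ is independent. Indeed, if $x,y\in I^*$ were adjacent, then $y$
would have a neighbor $s\in I$, and $s\in N(y)\subseteq N(I)$ is impossible. We call $I$
{\it closed} if it is independent and $I^*=I$. Every set of the form $I^*$ is closed, and in
particular so is $D(u)=\{u\}^*$. Maximal independent sets and intersections of closed sets
are closed, and so is the empty set if there are no isolated vertices. If $I$ is closed in
$G$, then $I$ is a down-set and $G-N[I]$ has no isolated vertices.

We say that $G$ has {\it Property} (Q) if
\[N(u)\cap N(v)=N(D(u)\cap D(v))\quad\text{for all nonadjacent $u$ and $v$.}\]
The inclusion $\supseteq$ always holds. So (Q) says that every common neighbor of
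nonadjacent vertices $u$ and $v$ has a neighbor $x$ with $x\preceq u$ and $x\preceq v$.

\begin{lem} \label{lem:equiv}
Let $G$ be a graph without isolated vertices and let $r>1$ be real. The following are
equivalent.
\begin{enumerate}
\item[\rm(a)] $|N(I)|=(r-1)|I|$ for every closed set $I$.
\item[\rm(b)] $G$ is $r$-proportional.
\item[\rm(c)] $G$ has Property {\rm (Q)}, and $|N(v)|=(r-1)|D(v)|$ for every vertex $v$.
\item[\rm(d)] $|N(I)|=(r-1)|I|$ for every independent down-set $I$.
\end{enumerate}
\end{lem}
\proof
Assume (a). Taking $I=D(v)$ gives $|N(v)|=(r-1)|D(v)|$. Let $u$ and $v$ be nonadjacent. The
closed set $\{u,v\}^*$ contains $D(u)\cup D(v)$ and has neighborhood $N(u)\cup N(v)$. The
set $D(u)\cap D(v)$ is closed as well. Hence
\begin{align*}
|N(u)\cup N(v)|&\ge (r-1)|D(u)\cup D(v)|,\\
|N(u)\cap N(v)|&\ge |N(D(u)\cap D(v))|=(r-1)|D(u)\cap D(v)|.
\end{align*}
The left sides add up to $|N(u)|+|N(v)|$, and the right sides add up to
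$(r-1)(|D(u)|+|D(v)|)$. These sums are equal, so both inequalities are equalities. The
second one gives (b) and (Q). Thus (a) implies both (b) and (c).

Next assume that (b) or (c) holds. We prove (d) by induction on $|I|$, the empty set being
trivial. Choose $v\in I$ of largest degree, and put
\[I_1=D(v),\qquad I_2=\{x\in I: N(x)\ne N(v)\}.\]
These are down-sets, their union is $I$, and $I_2\ne I$. If $I_1=I$, the required equality
is part of both (b) and (c). So suppose that $I_1\neq I$.

Let $u_1\in I_1$ and $u_2\in I_2$, and put $K=D(u_1)\cap D(u_2)\subseteq I_1\cap I_2$. We
claim that $N(u_1)\cap N(u_2)=N(K)$. Under (c) this is Property (Q). Under (b) the induction
hypothesis gives $|N(K)|=(r-1)|K|=|N(u_1)\cap N(u_2)|$, and the claim again follows.
Therefore $N(I_1)\cap N(I_2)=N(I_1\cap I_2)$. By induction,
\[|N(I)|=|N(I_1)|+|N(I_2)|-|N(I_1\cap I_2)|=(r-1)|I|.\]

Finally, (d) implies (a) because closed sets are independent down-sets. \qed

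Applying (a) to maximal independent sets shows that an $r$-proportional graph is
well-covered and has independence ratio $1/r$.

\section{Main Results} \label{sec:main}

We begin with necessity, allowing $r$ to be any real number for the moment.

\begin{thm} \label{thm:necessary}
Let $G$ and $H$ be graphs without isolated vertices such that $G\times H$ is well-covered,
and let $r=|V(G)|\,|V(H)|/\alpha(G\times H)$. Then $G$ and $H$ are $r$-proportional.
\end{thm}
\proof
The product has an edge, so $r>1$. Fix a maximal independent set $J$ of $H$. Given a closed
set $I$ of $G$, let $R=V(G)-N[I]$ and
\[M=(I\times V(H))\cup(R\times J).\]
This set is independent, since $J$ is independent and no vertex of $I$ has a neighbor in
$I\cup R$. Let $(x,y)\notin M$. If $x\in N(I)$, then $(x,y)$ has a neighbor in
$I\times V(H)$ because $y$ is not isolated. Otherwise $x\in R$ and $y\notin J$. Then $x$ has
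a neighbor in $R$ because $I$ is closed, and $y$ has a neighbor in $J$. So $M$ is a maximal
independent set, and
\[|I|\,|V(H)|+\bigl(|V(G)|-|N[I]|\bigr)|J|=\alpha(G\times H).\]
The choice $I=\emptyset$ gives $\alpha(G\times H)=|V(G)|\,|J|$, so $r=|V(H)|/|J|$. For an
arbitrary closed set $I$ the equation now reduces to $|N[I]|=r|I|$. By Lemma~\ref{lem:equiv}
$G$ is $r$-proportional, and by symmetry so is $H$. \qed

\begin{lem} \label{lem:integer}
If $G$ is $r$-proportional, then $r$ is an integer, and $G$ has a closed set $I$ such that
$G-N[I]$ is a complete $r$-partite graph with parts of equal size.
\end{lem}
\proof
Choose a closed set $I$ that is maximal subject to $N[I]\ne V(G)$, and let $F=G-N[I]$. Let
$u$ and $v$ be nonadjacent vertices of $F$. The closed set $(I\cup\{v\})^*$ properly
contains $I$, so it dominates $G$. Its neighborhood $N(I)\cup N(v)$ does not contain $u$,
and hence $u\in(I\cup\{v\})^*$. This gives $N_F(u)\subseteq N_F(v)$, and equality follows by
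symmetry. Thus $F$ is complete multipartite.

If $P$ is a part of $F$, then $I\cup P$ is a maximal independent set of $G$.
Lemma~\ref{lem:equiv} gives $|V(G)|=r(|I|+|P|)$ and $|N[I]|=r|I|$. Subtracting, we get
$|V(F)|=r|P|$. All parts therefore have the same size, and $r$ is their number. \qed

We turn to sufficiency. Let $M$ be a maximal independent set of $G\times H$. A vertex
belongs to $M$ exactly when it has no neighbor in $M$. Consequently,
\begin{equation}\label{eq:down}
(x,y)\in M,\quad x'\preceq x,\quad y'\preceq y\quad\Longrightarrow\quad (x',y')\in M.
\end{equation}
Following Zhu~\cite{z2011}, we split $M$ into
\[B=\{(x,y)\in M: (x',y)\in M\text{ for some }x'\sim x\}\quad\text{and}\quad A=M-B.\]
Let $A^y=\{x:(x,y)\in A\}$ and $B_x=\{y:(x,y)\in B\}$, and put
\[\widehat A=\bigcup_{y\in V(H)}N_G[A^y]\times\{y\},\qquad
  \widehat B=\bigcup_{x\in V(G)}\{x\}\times N_H[B_x].\]
Apart from the assertion about down-sets, the next lemma is Zhu's; see
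also~\cite[Section~2]{t2011}. We include its short proof.

\begin{lem} \label{lem:disjoint}
Each $A^y$ is an independent down-set of $G$, each $B_x$ is an independent down-set of $H$,
and $\widehat A\cap\widehat B=\emptyset$.
\end{lem}
\proof
The set $A^y$ is independent by definition. Let $x\in A^y$ and $x'\preceq x$. Then
$(x',y)\in M$ by~(\ref{eq:down}), and $(x',y)\in A$ because every neighbor of $x'$ is a
neighbor of $x$. So $A^y$ is a down-set.

Let $v\in B_x$, and choose $x'\sim x$ with $(x',v)\in M$. Applying~(\ref{eq:down}) to
$(x,v)$ and $(x',v)$ shows that $D(v)\subseteq B_x$. So $B_x$ is a down-set. If $y\sim v$,
then each vertex of $N_G[x]\times\{y\}$ is adjacent to $(x,v)$ or to $(x',v)$, and so lies
outside $M$. This shows that $B_x$ is independent, and also that $(x,y)\notin\widehat A$
whenever $y\in N_H(B_x)$.

It remains to consider $(x,y)\in B$. Here $x\notin A^y$, and no neighbor of $x$ lies in
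$A^y$ because $(x,y)\in M$. Again $(x,y)\notin\widehat A$. \qed

The key step is that Property (Q) forces these two sets to cover the product.

\begin{lem} \label{lem:cover}
If $G$ and $H$ have Property {\rm (Q)}, then $\widehat A\cup\widehat B=V(G\times H)$.
\end{lem}
\proof
The union contains $M$, so let $(x,y)\notin M$. Among the neighbors of $(x,y)$ in $M$,
choose $(u,v)$ with $\deg u+\deg v$ as small as possible. We first show that
\begin{equation}\label{eq:min}
\begin{split}
&a\sim x\ \text{ and }\ a\not\sim u\quad\Longrightarrow\quad u\preceq a,\\
&b\sim y\ \text{ and }\ b\not\sim v\quad\Longrightarrow\quad v\preceq b.
\end{split}
\end{equation}
In the first line $x$ is a common neighbor of the nonadjacent vertices $a$ and $u$. By (Q)
it has a neighbor $u_0$ with $u_0\preceq a$ and $u_0\preceq u$. By~(\ref{eq:down}),
$(u_0,v)$ is a neighbor of $(x,y)$ in $M$. The choice of $(u,v)$ forces $N(u_0)=N(u)$, and
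hence $u\preceq a$. The second line is symmetric.

Suppose that $(u,v)\in A$. If $(u,y)\notin M$, then there is $(a,b)\in M$ with $a\sim u$ and
$b\sim y$. As $M$ is independent, $b\not\sim v$. So $v\preceq b$ by~(\ref{eq:min}), and
$(a,v)\in M$ by~(\ref{eq:down}). This contradicts $(u,v)\in A$. Hence $(u,y)\in M$. Every
vertex of $N_G(u)\times\{y\}$ is adjacent to $(u,v)$, so in fact $(u,y)\in A$. Since
$x\sim u$, we obtain $(x,y)\in\widehat A$.

Suppose instead that $(u,v)\in B$, and choose $u'\sim u$ with $(u',v)\in M$. If
$(x,v)\notin M$, then there is $(a,b)\in M$ with $a\sim x$ and $b\sim v$. As $M$ is
independent, $a\not\sim u$. So $u\preceq a$ by~(\ref{eq:min}), which gives $u'\sim a$. But
then $(u',v)$ and $(a,b)$ are adjacent vertices of $M$. Hence $(x,v)\in M$. Since
$(u,v)\in M$ and $u\sim x$, we have $(x,v)\in B$. Since $y\sim v$, we obtain
$(x,y)\in\widehat B$. \qed

These results combine to give the characterization.

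\medskip
\noindent{\bf Theorem~\ref{thm:main}}
{\it Let $G$ and $H$ be graphs without isolated vertices. Then $G\times H$ is well-covered
if and only if there is an integer $r\ge 2$ such that $G$ and $H$ are both $r$-proportional.
In this case $\alpha(G\times H)=|V(G)|\,|V(H)|/r$.}
\medskip

\proof
Necessity follows from Theorem~\ref{thm:necessary} and Lemma~\ref{lem:integer}. Conversely,
let $G$ and $H$ be $r$-proportional, and let $M$ be any maximal independent set of
$G\times H$. By Lemma~\ref{lem:disjoint} and Lemma~\ref{lem:equiv}(d), we have
$|N_G[A^y]|=r|A^y|$ and $|N_H[B_x]|=r|B_x|$ for all $x$ and $y$. Both factors have Property
(Q) by Lemma~\ref{lem:equiv}(c). Lemmas~\ref{lem:disjoint} and~\ref{lem:cover} therefore
give
\[|V(G)|\,|V(H)|=|\widehat A|+|\widehat B|=r|A|+r|B|=r|M|.\]
So every maximal independent set has $|V(G)|\,|V(H)|/r$ vertices. \qed

\section{Structure of the Factors} \label{sec:structure}

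Two distinct vertices are {\it twins} if they have the same open neighborhood. Every graph
is obtained from a twin-free graph $F$ by replacing each vertex $x$ with $t(x)\ge1$ pairwise
nonadjacent copies, where copies of adjacent vertices are adjacent. We denote the resulting
graph by $F(t)$. For a function $f$ on vertices we write $f(S)=\sum_{x\in S}f(x)$.

Let $F$ be twin-free and without isolated vertices, so that $\preceq$ is a partial order.
Draw an {\it arrow} $w\to x$ if $x$ is a minimal element of $N(w)$ in this order, and let
$K(w)=\{w\}\cup\{x:w\to x\}$. For each neighbor $u$ of $w$ there is an $x\preceq u$ with
$w\to x$. Partition $V(F)$ into {\it cells} by placing $w$ and $x$ in the same cell when
$K(w)=K(x)$. Two vertices of one cell are joined by arrows in both directions, so cells are
cliques. If one vertex of a cell sends an arrow to a vertex $x$ outside the cell, then all
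of its vertices send an arrow to $x$. A cell is {\it primary} if no arrow enters it from
outside.

\begin{lem} \label{lem:cells}
The graph $F$ has Property {\rm (Q)} if and only if every $K(w)$ is a clique. In that case,
if an arrow leads from a cell $C$ to a different cell $C'$, then the least degree in $F$ of
a vertex of $C'$ is smaller than that of a vertex of $C$.
\end{lem}
\proof
Assume (Q), and let $x$ and $y$ be nonadjacent with $w\to x$ and $w\to y$. Some neighbor of
$w$ lies below both, so $x=y$ by minimality. Thus $K(w)$ is a clique. Conversely, assume
that $K(w)$ is a clique, and let $u$ and $v$ be nonadjacent neighbors of $w$. Choose
$x\preceq u$ and $y\preceq v$ with $w\to x$ and $w\to y$. If $x\ne y$, then $x\sim y$, which
forces $u\sim v$. So $x=y$, as (Q) requires.

Now let every $K(w)$ be a clique. We claim that $w\to x$ and $x\to w$ together imply
$K(w)=K(x)$. Let $y\in K(w)-\{w,x\}$. Then $y\sim x$, so there is $y'\preceq y$ with
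$x\to y'$. We have $y'\ne w$ because $w\sim y$. Since $y'$ and $w$ lie in the clique $K(x)$,
they are adjacent, and the minimality of $y$ in $N(w)$ gives $y'=y$. Hence
$K(w)\subseteq K(x)$, and the claim follows by symmetry.

Finally, let $w$ have least degree in $C$, and let $w\to x$ with $x\in C'$. Choose
$w'\preceq w$ with $x\to w'$, and then $x'\preceq x$ with $w'\to x'$. As
$x'\in N(w')\subseteq N(w)$, minimality gives $x'=x$. By the claim, $w'\in C'$. So
$w'\ne w$, and $N(w')$ is a proper subset of $N(w)$. \qed

Given $t$, let $b(x)$ be the sum of $t(w)$ over all $w$ outside the cell of $x$ with
$w\to x$.

\begin{thm} \label{thm:structure}
Let $F$ be twin-free and without isolated vertices, and let $r\ge2$. Then $F(t)$ is
$r$-proportional if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(i)] Every $K(w)$ is a clique.
\item[\rm(ii)] Every primary cell has $r$ vertices, and $t$ is constant on it.
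\item[\rm(iii)] Every other cell $C$ has fewer than $r$ vertices, and
\[t(x)=\frac1r\left(b(x)+\frac{b(C)}{r-|C|}\right)\quad\text{for all }x\in C.\]
\end{enumerate}
\end{thm}
\proof
The graph $F(t)$ has Property (Q) exactly when $F$ does. By Lemmas~\ref{lem:equiv}
and~\ref{lem:cells}, it is $r$-proportional if and only if (i) holds and
\begin{equation}\label{eq:deg}
t(N(v))=(r-1)\,t(D(v))\quad\text{for all }v\in V(F).
\end{equation}
Assume (i), and let $P(x)=\{w:w\to x\}$. The sets $P(x)$ with $x\in D(v)$ have union $N(v)$.
They are pairwise disjoint, because $D(v)$ is independent and each $K(w)$ is a clique. By
induction along $\preceq$, condition~(\ref{eq:deg}) is therefore equivalent to
\begin{equation}\label{eq:eigen}
t(P(x))=(r-1)\,t(x)\quad\text{for all }x\in V(F).
\end{equation}
For $x$ in a cell $C$ this reads $r\,t(x)=t(C)+b(x)$. If $C$ is primary, then $b$ vanishes
on $C$, and these equations are equivalent to the condition in (ii). Otherwise, summing them
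over $C$ gives $(r-|C|)\,t(C)=b(C)>0$, and the condition in (iii) follows. Conversely,
summing the formula in (iii) gives $t(C)=b(C)/(r-|C|)$, and we recover
$r\,t(x)=t(C)+b(x)$. \qed

Suppose that $F$ satisfies (i) and that its cells have the required sizes. We may then
prescribe any positive integer for $t$ on each primary cell. By Lemma~\ref{lem:cells}, the
formula in (iii) determines $t$ on the other cells, taken in order of decreasing least
degree. The values are positive and rational, and clearing denominators gives an
$r$-proportional graph. Every $r$-proportional graph arises in this way.

For twin-free graphs the description is simpler. Say that a clique $C$ has {\it Property}
(P) if every vertex of $N[C]$ is nonadjacent to exactly one vertex of $C$, and any two
vertices of $N[C]$ that miss different vertices of $C$ are adjacent. (A vertex of $C$ misses
itself.) For an edge this is the property introduced by Favaron~\cite{f1982}. She proved
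that a graph is very well-covered if and only if it has a perfect matching whose edges all
have Property (P), and that every perfect matching of such a graph is of this kind.

\begin{cor} \label{cor:favaron}
Let $r\ge2$. If $V(G)$ can be partitioned into cliques of order $r$ with Property {\rm (P)},
then $G$ is $r$-proportional. If $G$ is twin-free, the converse holds.
\end{cor}
\proof
Let $C$ be a clique of such a partition, and let $u\in N[C]$ miss $x\in C$. Every neighbor
of $x$ misses a different vertex of $C$, and so is adjacent to $u$. Thus $x\preceq u$.
Hence, if $I$ is an independent down-set, every clique of the partition that meets $N[I]$
also meets $I$. So $N[I]$ is the union of $|I|$ of these cliques, and
Lemma~\ref{lem:equiv}(d) holds.

Conversely, let $G$ be twin-free and $r$-proportional, and apply Theorem~\ref{thm:structure}
with $t=1$. Suppose that some cell sends an arrow to an outside vertex $x$, and choose such
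a cell whose least degree is largest. By Lemma~\ref{lem:cells} it is primary. Its $r$
vertices all lie in $P(x)$, contrary to~(\ref{eq:eigen}). Hence every cell $C$ is primary,
has order $r$, and equals $K(w)$ for each $w\in C$. For each $u\in N[C]$ there is therefore
an $x\in C$ with $x\preceq u$, and $x$ is the only vertex of $C$ that $u$ misses. If also
$x'\preceq u'$ with $x'\in C-\{x\}$, then $x\sim x'$ gives $u\sim u'$. So $C$ has Property
(P). \qed

By Favaron's theorem and the remark after Lemma~\ref{lem:equiv}, it follows that the
$2$-proportional graphs are exactly the very well-covered graphs.

For each $r\ge2$, every graph is an induced subgraph of an $r$-proportional graph. To see
this, replace each vertex by a clique of order $r-1$, join these cliques completely along
the original edges, and for each clique add a new vertex adjacent to just that clique.
Corollary~\ref{cor:favaron} applies. Starting from a complete graph, this gives the split
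graphs found in~\cite{kr2019}.

Twins cannot be allowed in the converse part of Corollary~\ref{cor:favaron}. The join of two
copies of $K_3\cup 3K_1$ is $3$-proportional by Theorem~\ref{thm:structure}: its twin-free
quotient has two primary cells of order three and one further cell of order two. It has
twelve vertices, and a triangle contains at most one of the six that come from the copies of
$3K_1$. So it has no partition into triangles.

\section{Consequences} \label{sec:cons}

For $n\ge2$, the graph $K_n$ is $r$-proportional only for $r=n$. Theorem~\ref{thm:main}
therefore shows that a graph can be tested against a single partner.

\begin{cor} \label{cor:partner}
For a graph $G$ without isolated vertices, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $G\times H$ is well-covered for some graph $H$ without isolated vertices.
\item[\rm(b)] $G\times G$ is well-covered.
\item[\rm(c)] The number $r=|V(G)|/\alpha(G)$ is an integer, and $G\times K_r$ is
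well-covered.
\end{enumerate}
\end{cor}

\begin{cor} \label{cor:algorithm}
Given $G$ and $H$, one can decide in time $O(|V(G)|^3+|V(H)|^3)$ whether $G\times H$ is
well-covered.
\end{cor}
\proof
If a factor has no edges, the answer is yes. Otherwise delete all isolated vertices. In each
factor one matrix product gives all the numbers $|N(u)\cap N(v)|$, and hence the relation
$\preceq$. A second gives all the numbers $|D(u)\cap D(v)|$. Any one vertex determines the
only possible $r$, and it remains to check~(\ref{eq:def}). \qed

For comparison, let $G'$ arise from $G$ by replacing each vertex with two adjacent copies.
This is both the strong and the lexicographic product of $G$ with $K_2$, and its maximal
independent sets have the same sizes as those of $G$. In $G'\cp K_2$, an independent set in
one $G'$-layer dominates at most one of the two copies of a vertex in the other layer. The
sizes of the maximal independent sets of $G'\cp K_2$ are therefore the sums of two such
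sizes. Each of $G'$ and $G'\cp K_2$ is thus well-covered exactly when $G$ is.
By~\cite{cs1993,ss1992}, the problem in Corollary~\ref{cor:algorithm} is coNP-complete for
the strong, lexicographic and Cartesian products.

With more than two factors, only $r=2$ survives.

\begin{cor} \label{cor:many}
Let $k\ge3$, and let $G_1,\ldots,G_k$ be graphs without isolated vertices. Then
$G_1\times\cdots\times G_k$ is well-covered if and only if every $G_i$ is very well-covered.
\end{cor}
\proof
Suppose that the product is well-covered with independence ratio $1/r$. Grouping the factors
in different ways, we see from Theorem~\ref{thm:main} that every $G_i$ is $r$-proportional
and that so is $G_1\times G_2$. In the latter graph $D((x,y))=D(x)\times D(y)$. Hence
\[(r-1)|D(x)|\,|D(y)|=\deg(x,y)=\deg x\cdot\deg y=(r-1)^2|D(x)|\,|D(y)|,\]
and $r=2$. The converse, which is in~\cite{tv1992}, follows by induction from the case $r=2$
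of Theorem~\ref{thm:main}. \qed

Finally, fix a field, and call a graph {\it Cohen--Macaulay} if its complex of independent
sets is Cohen--Macaulay over that field. We use the following standard facts about such a
graph $X$; see~\cite[Section~11]{b1995}. It is well-covered. The graph $X-N[S]$ is
Cohen--Macaulay for every independent set $S$. One can pass from any maximal independent set
of $X$ to any other by exchanging one vertex at a time. We also use the theorem of Crupi,
Rinaldo and Terai~\cite{crt2011} that a very well-covered graph is Cohen--Macaulay if and
only if it has a unique perfect matching.

\begin{cor} \label{cor:cm}
Let $G$ and $H$ be graphs without isolated vertices. Then $G\times H$ is Cohen--Macaulay if
and only if $G$ and $H$ are twin-free and very well-covered.
\end{cor}
\proof
Note that $G\times H$ is twin-free exactly when both factors are. A maximal independent set
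contains both or neither of two twins, and both cases occur if the twins are not isolated.
By the exchange property, a Cohen--Macaulay graph without isolated vertices is twin-free.

Suppose that $G\times H$ is Cohen--Macaulay. Then $G$ and $H$ are twin-free, and they are
$r$-proportional for some $r$. Lemma~\ref{lem:integer} gives closed sets $I$ and $J$ such
that $G_0=G-N[I]$ and $H_0=H-N[J]$ are complete $r$-partite. Deleting the closed
neighborhood of the independent set $(I\times V(H))\cup(V(G_0)\times J)$ leaves
$G_0\times H_0$. This graph is Cohen--Macaulay, hence twin-free, and so it is
$K_r\times K_r$. Its maximal independent sets are its rows and columns. They have $r$
vertices each, and two of them share at most one vertex. The exchange property forces $r=2$.

Conversely, let $G$ and $H$ be twin-free and very well-covered. Then so is $G\times H$. If a
vertex is matched to $y$ in one perfect matching and to $y'$ in another, then Favaron's
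theorem gives $y\preceq y'$ and $y'\preceq y$, so $y=y'$. The perfect matching is therefore
unique, and $G\times H$ is Cohen--Macaulay. \qed

\end{document}
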